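\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Locally algebraic operators and division rings]{Locally algebraic operators and\\
left algebraic division rings of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{division rings, left algebraicity, locally algebraic operators, centralizers, Kurosch's problem}
\subjclass[2020]{16K40, 16K20, 15A04}

\begin{document}

\begin{abstract}
Let $K$ be a subfield, central or not, of a division ring $D$. Bell, Drensky, and Sharifi proved that if each element of $D$ is left algebraic of degree at most $d$ over $K$, then the dimension of $D$ over its center is at most $d^2$. We give a short proof of this theorem that uses only linear algebra and elementary field theory. The main observation is that right multiplication by an element of $D$ is a locally algebraic $K$-linear operator of bounded degree, and that this forces the element to have degree at most $d$ over the center. Neither combinatorics on words nor polynomial identities are needed, and there is no restriction on the center or on the characteristic. We end with two problems.
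\end{abstract}
\maketitle

\section{Introduction}

Kurosch's problem \cite{Ku} asks whether finitely generated algebraic algebras are finite-dimensional. Golod \cite{G}, building on his work with Shafarevich, showed that they need not be. For division rings, counterexamples have been announced only recently \cite{O,Kh}. When the degrees of the elements are bounded, on the other hand, a positive result has been known since 1945.

\begin{thm}[{Jacobson \cite[Theorem 7]{J}}]\label{thm: J}
If the elements of a division ring are algebraic of bounded degree over its center, then the division ring has finite dimension over its center.
\end{thm}

Kaplansky \cite{K1} proved the same for primitive algebras. Bell, Drensky, and Sharifi \cite{BDS} showed that the center may be replaced in the hypothesis of Theorem \ref{thm: J} by an arbitrary subfield. One must then specify on which side the coefficients are written.

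\begin{defn}
Let $K$ be a subfield of a division ring $D$. An element $x\in D$ is \emph{left algebraic of degree at most $d$} over $K$ if $\sum_i\alpha_ix^i=0$ for some nonzero polynomial $\sum_i\alpha_it^i\in K[t]$ of degree at most $d$. When this holds for all $x\in D$, we call $D$ \emph{left algebraic of bounded degree $d$} over $K$.
\end{defn}

Our purpose is to give an elementary proof of their result.

\begin{thm}[{Bell, Drensky, and Sharifi \cite[Theorem 1.3]{BDS}}]\label{thm: main}
Suppose that a division ring $D$ with center $k$ is left algebraic of bounded degree $d$ over a subfield $K$, which need not be central. Then $[D:k]\le d^2$.
\end{thm}

Equality holds when $D$ is a central division algebra of degree $d$ and $K=k$.

Most of the work in \cite{BDS} goes into showing that $[D:k]$ is finite. This takes a strengthened form of Shirshov's theorem, derived from theorems of K\"onig and Furstenberg, followed by the theorems of Amitsur--Levitzki, Posner, Albert, and Kaplansky. A separate argument then gives the bound $d^2$. Later papers impose the hypothesis only on part of $D$: on the commutator subgroup of $D^*$ \cite{AAB}, on a higher derived subgroup when $k$ is infinite \cite{HTB}, or on a non-central normal subgroup \cite{BHT}. The proof in \cite{HTB} also establishes finite-dimensionality first, by quoting \cite{AAB}, while \cite{BHT}, which allows any center, again calls on the strengthened Shirshov theorem.

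The earlier argument closest to ours is the one that gives the bound $d^2$ at the end of \cite[Section 3]{BDS}, and which is reused in \cite{HTB,BHT}. There $D$ is made into a $K[t]$-module, with $t$ acting as right multiplication by a generator $x$ of a maximal subfield. Finite-dimensionality supplies an element $y$ with the same annihilator as the whole module, and the hypothesis is applied to $yxy^{-1}$. We borrow both the module and the conjugation. Our new point is that finite-dimensionality is not needed. For any $x\in D$, the hypothesis applied to \emph{all} conjugates of $x$ says that each element of the module is killed by a nonzero polynomial of degree at most $d$, and then one such polynomial kills them all. It follows that $x$ has degree at most $d$ over the center (Proposition \ref{prop: center}). These few lines replace all of the combinatorics and the PI-theory.

What is left is the classical case $K=k$. We prove this case as well, with the bound $d^2$, by a short arrangement of standard arguments. Thus we do not assume Theorem \ref{thm: J} or any other structure theorem for noncommutative rings. Beyond linear algebra, we use only factorization in $K[t]$ and basic facts on separable field extensions, including the primitive element theorem.

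\section{Linear relations}

This section contains two well-known lemmas, with their proofs. The first is the algebraic part of Kaplansky's theorem on locally algebraic operators \cite{K2}.

\begin{lem}\label{lem: local}
Let $K$ be a field and let $V$ be a $K[t]$-module. If each element of $V$ is killed by some nonzero polynomial of degree at most $d$, then a single such polynomial kills $V$.
\end{lem}

\begin{proof}
Write $f_v$ for the monic generator of the annihilator of $v\in V$, and fix $v$ with $\deg f_v$ as large as possible. We show that $f_v$ kills every $w\in V$. By distributing its prime power factors, write $\operatorname{lcm}(f_v,f_w)=gh$ with $g\mid f_v$, $h\mid f_w$, and $g,h$ coprime. The elements $v'=(f_v/g)v$ and $w'=(f_w/h)w$ have annihilators $(g)$ and $(h)$. If $f$ kills $v'+w'$, then $fh$ kills $v'$ and $fg$ kills $w'$, so $gh\mid f$. Therefore
\[
\deg\operatorname{lcm}(f_v,f_w)\le \deg f_{v'+w'}\le\deg f_v,
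\]
which means that $f_w\mid f_v$.
\end{proof}

The second lemma is Artin's shortest-relation argument; compare \cite[(15.1) and (15.3)]{Lam}. For a subset $S$ of a division ring $D$, we write $C(S)$ for the centralizer of $S$ in $D$. It is a division subring of $D$.

\begin{lem}\label{lem: relation}
Let $S$ be a subring of a division ring $D$ with $1\in S$, and let $b_1,\ldots,b_m\in D$. Suppose that there are $a_1,\ldots,a_m\in D$, not all zero, such that
\begin{equation}\label{eq: relation}
\sum_{i=1}^m a_isb_i=0\qquad\text{for all } s\in S.
\end{equation}
Then $b_1,\ldots,b_m$ are left linearly dependent over $C(S)$.
\end{lem}

\begin{proof}
Take a nonzero solution $(a_i)$ of \eqref{eq: relation} with the fewest nonzero entries, and scale it on the left so that one entry is $1$. For $r,s\in S$ we have
\[
\sum_i(a_ir-ra_i)sb_i=\sum_ia_i(rs)b_i-r\sum_ia_isb_i=0.
\]
So $(a_ir-ra_i)$ is a solution with fewer nonzero entries, and it must be zero. Thus every $a_i$ lies in $C(S)$. Now put $s=1$ in \eqref{eq: relation}.
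\end{proof}

\section{Proof of Theorem \ref{thm: main}}

Throughout this section, $D$ is a division ring with center $k$. We first pass from the subfield $K$ to the center. We then find a subfield of degree at most $d$ over $k$ with commutative centralizer, and finish by counting dimensions.

\begin{prop}\label{prop: center}
Let $K$ be a subfield of $D$ and let $x\in D$. If every conjugate of $x$ is left algebraic of degree at most $d$ over $K$, then $x$ is algebraic of degree at most $d$ over $k$.
\end{prop}

\begin{proof}
Right multiplication by $x$ is a linear operator on the left $K$-vector space $D$. It makes $D$ a $K[t]$-module, in which $f=\sum_i\alpha_it^i$ acts by $f\cdot y=\sum_i\alpha_iyx^i$. For $y\ne0$ we have
\[
f\cdot y=\Big(\sum_i\alpha_i\,(yxy^{-1})^i\Big)y,
\]
so by hypothesis each $y$ is killed by a nonzero polynomial of degree at most $d$. Lemma \ref{lem: local} gives $\alpha_0,\ldots,\alpha_d\in K$, not all zero, such that
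\[
\sum_{i=0}^d\alpha_iyx^i=0\qquad\text{for all } y\in D.
\]
By Lemma \ref{lem: relation} with $S=D$, the elements $1,x,\ldots,x^d$ are linearly dependent over $C(D)=k$.
\end{proof}

The field $K$ plays no further role. In the next proof, the computation in characteristic $p$ is the usual one from the Noether--Jacobson theorem; see \cite[(15.11)]{Lam}.

\begin{lem}\label{lem: subfield}
If every element of $D$ is algebraic of degree at most $d$ over $k$, then $D$ has a subfield $L\supseteq k$ such that $[L:k]\le d$ and $C(L)$ is commutative.
\end{lem}

\begin{proof}
Among the elements of $D$ that are separable over $k$, choose $x$ of largest degree. Put $L=k(x)$ and $E=C(L)$, so that $[L:k]\le d$. If $c\in E$ is separable over $k$, then the field $k(x,c)$ is generated by one separable element, by the primitive element theorem, and hence $c\in L$ by the choice of $x$. In characteristic zero this gives $E=L$.

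Let the characteristic be $p>0$. For each $c\in E$ there is a power $q$ of $p$ such that $c^q$ is separable over $k$. Then $c^q$ lies in $L$, and so it is central in $E$. Suppose that some $a\in E$ is not central in $E$. The additive map $\delta\colon E\to E$, $\delta(z)=az-za$, is nonzero. It is nilpotent, because $\delta^q(z)=a^qz-za^q$ for every power $q$ of $p$. Hence there is $z\in E$ such that $w=\delta(z)$ is nonzero and commutes with $a$. The element $b=zw^{-1}a\in E$ satisfies $\delta(b)=\delta(z)w^{-1}a=a$, that is, $aba^{-1}=b+1$. Taking a power $q$ of $p$ with $b^q$ central in $E$, we reach the contradiction
\[
b^q=ab^qa^{-1}=(b+1)^q=b^q+1.\qedhere
\]
\end{proof}

Two more applications of Lemma \ref{lem: relation} now give the theorem.

\begin{proof}[Proof of Theorem \ref{thm: main}]
By Proposition \ref{prop: center}, every element of $D$ has degree at most $d$ over $k$. Take $L$ as in Lemma \ref{lem: subfield}, with $k$-basis $e_1,\ldots,e_n$, where $n\le d$, and let $E$ be the field $C(L)$.

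Given $b_1,\ldots,b_{n+1}\in D$, the $n+1$ vectors $(e_1b_i,\ldots,e_nb_i)$ of the left $D$-vector space $D^n$ are linearly dependent. So there are $a_i\in D$, not all zero, with $\sum_ia_ie_jb_i=0$ for every $j$. As $k$ is central, $\sum_ia_isb_i=0$ for all $s\in L$. By Lemma \ref{lem: relation} with $S=L$, the $b_i$ are left linearly dependent over $E$. Thus $D$ has dimension at most $n$ as a left $E$-vector space.

Since $E$ is commutative, $\operatorname{End}_E(D)$ is then an $E$-vector space of dimension at most $n^2$. Given $b_1,\ldots,b_{n^2+1}\in D$, the $E$-linear operators $y\mapsto yb_i$ are therefore linearly dependent: there are $a_i\in E$, not all zero, with $\sum_ia_iyb_i=0$ for all $y\in D$. By Lemma \ref{lem: relation} with $S=D$, the $b_i$ are linearly dependent over $k$. Hence $[D:k]\le n^2\le d^2$.
\end{proof}

\section{Problems}

Proposition \ref{prop: center} uses the whole conjugacy class of $x$ and a uniform bound on the degrees. The bound cannot be dropped, since a division ring can be left algebraic over a subfield without being algebraic over its center; see for instance \cite[Section 4]{Kh}. Our method does not settle the following questions.
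\begin{enumerate}
\item Let $N$ be a non-central normal subgroup of $D^*$. Does Proposition \ref{prop: center} remain true if its hypothesis is imposed only on the conjugates $yxy^{-1}$ with $y\in N$? The proof of Lemma \ref{lem: local} forms sums, and these need not lie in $N$.
\item (Bell, Drensky, and Sharifi \cite[Section 4]{BDS}) Does left algebraicity of a division ring over a subfield imply right algebraicity over the same subfield, when no bound on the degrees is assumed?
\end{enumerate}

\end{document}
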